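\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\XT}{\mathcal{X}(T)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LBad}{\mathrm{Lb}(\lambda,G_{\mathrm{ad}})}
\newcommand{\LBG}{\mathrm{Lb}(\lambda,G)}
\newcommand{\pair}[2]{\langle #1, #2^\vee \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

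\begin{document}

\title[Simple group compactifications via Hilbert bases]{Normality and smoothness of simple linear\\ group compactifications via Hilbert bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gandini and Ruzzi determined which simple linear compactifications of a semisimple group are normal and which are smooth. We give short proofs of their two theorems. The weights which govern normality are identified with elements of the Hilbert basis of a cone spanned by roots. The argument does not use the wonderful compactification, the PRV theorem or the previously known adjoint case, and it involves no type-by-type analysis.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Let $G$ be a connected semisimple group over $\Bbbk$, with maximal torus $T$, character lattice $\XT$, roots $\Phi$ and simple roots $\Delta$. We write $\nu \leq \mu$ if $\mu-\nu \in \NN\Delta$ and $\nu \leq_\QQ \mu$ if $\mu - \nu \in \QQ^+\Delta$. A finite set $\Pi \subset \XT$ of dominant weights gives a module $V_\Pi = \bigoplus_{\mu \in \Pi} V(\mu)$ and a $G\times G$-variety
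\[
	X_\Pi \subset \mathbb{P}(\End(V_\Pi)),
\]
the closure of the image of $G$. We call $X_\Pi$ a \textit{compactification of $G$} when $G \to X_\Pi$ is an open embedding. There is only one closed orbit in $X_\Pi$ precisely when $\Pi$ has a greatest element $\lambda$ for $\leq_\QQ$ (see \cite[\S 8]{Ti}), and then $\Pi$ is called \textit{simple}.

Timashev \cite{Ti} reduced the normality of $X_\Pi$ to a question on tensor products of representations of a Levi subgroup. For simple $\Pi$, an explicit answer was found by Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} for adjoint groups, and by Gandini and Ruzzi \cite{GR} in general. The purpose of this note is to simplify the proofs of the two main theorems of \cite{GR}.

The statements require a few definitions from that paper. Put
\[
	I = \Supp(\lambda) = \{\alpha \in \Delta : \pair{\lambda}{\alpha} \neq 0\}, \qquad J = \Delta \setminus I,
\]
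and let $I^\circ$ consist of the elements of $I$ with no neighbour in $J$. Let $r_\alpha$ be the rank of the connected component of $\Delta$ through $\alpha$. The weight $\lambda$ is \textit{almost faithful} if $I$ meets all the components. This is tacitly assumed in the normality theorem of \cite{GR}: otherwise a simple factor of $G$ acts trivially on $V_\Pi$, and $X_\Pi$ cannot be a compactification of $G$. Let $\Phi^+(\lambda)$ be the set of positive roots which involve an element of $I$, and write $\nu \leq^\lambda_\QQ \mu$ if $\mu - \nu \in \QQ^+\Phi^+(\lambda)$.

Consider a component of $\Delta$ with two root lengths. Number it $\alpha_1, \alpha_2, \ldots$ along its diagram, long roots first, and let $\alpha_q$ be the first short root. Suppose that $\alpha_q \notin I$ and that $I$ contains a long root of this component, the last one being $\alpha_p$. Then $\lambda - (\alpha_p + \dots + \alpha_q)$ is called an \textit{adjoint little brother} of $\lambda$, and these weights form the set $\LBad$. The set $\LBG$ of \textit{little brothers} consists of the maximal elements for $\leq^\lambda_\QQ$ of
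\[
	A(\lambda) = \{ \mu \in \XT \text{ dominant} : \mu \leq_\QQ \lambda, \ \lambda - \mu \notin \ZZ\Delta \} \cup \LBad.
\]

\begin{teo1}[\cite{GR}; see Theorem \ref{teo: normality}]
Let $\Pi$ be simple, with almost faithful greatest element $\lambda$, and assume
\begin{equation} \tag{$*$}
	\pair{\lambda}{\alpha} \geq r_\alpha \quad \text{for all } \alpha \in I \setminus I^\circ.
\end{equation}
Then $X_\Pi$ is a normal compactification of $G$ if and only if $\LBG \subset \Pi$.
\end{teo1}

\begin{teo2}[\cite{GR}; see Theorems \ref{teo: product} and \ref{teo: Sp}]
Let $\Pi$ be simple with greatest element $\lambda$.
\begin{itemize}
	\item[i)] Suppose that $X_\Pi$ is a smooth compactification of $G$. Then $G$ is the direct product of its simple factors $G_i$, and each of them is adjoint or symplectic. If $\Pi_i$ is the restriction of $\Pi$ to $T \cap G_i$, then $X_{\Pi_i}$ is a smooth compactification of $G_i$ and $X_\Pi \simeq \prod_i X_{\Pi_i}$.
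	\item[ii)] Let $G = \mathrm{Sp}(2r)$, $r \geq 1$, with long simple root $\alpha_r$, and put $\omega_0 = 0$. Then $X_\Pi$ is a smooth compactification of $G$ if and only if $I$ is connected and contains $\alpha_r$, and $\lambda + \omega_{r-1} - \omega_r \in \Pi$.
\end{itemize}
\end{teo2}

The proof of Theorem 1 in \cite{GR} rests on the adjoint case, which in turn needs results of Kannan \cite{Ka} and De~Concini \cite{DC} on the wonderful compactification, together with tensor product computations in the individual types. It also uses the PRV theorem of Kumar and Mathieu \cite{Ku,Ma} and a type-by-type estimate for maximal weights. Theorem 2 is obtained there from the colored cone and Timashev's smoothness criterion, by a further case analysis. We are not aware of other proofs.

Here both theorems are deduced from the semigroup $\Gamma = \{\xi \in \XT : \xi \leq^\lambda_\QQ 0\}$. Let $L$ be the Levi subgroup with simple roots $J$, and let $\cH$ be the set of $L$-dominant elements in the Hilbert basis of $\Gamma$. Without assuming $(*)$, we show that
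\[
	X_\Pi \text{ is a normal compactification of } G \iff \cH \subset (\Pi - \lambda) \cup (-I).
\]
The key step is to write an element of $\Gamma$ as a sum $a+b$ with $|a|^2 + |b|^2$ as small as possible. The tensor product inclusion which is then needed comes from the invariant vector in a module of the form $V \otimes V^*$. The bound $r_\alpha$ in $(*)$ is explained by Carath\'eodory's theorem. Finally, smoothness forces $\Gamma$ to be free, and the symplectic groups appear because they are the only simple groups having a root which is divisible in $\XT$.

Several ingredients are borrowed. The affine slice and its normalization (Propositions \ref{prop: slice} and \ref{prop: R}) are due to Timashev \cite{Ti}, following the local structure theorem of \cite{BLV}; we include direct proofs. The cone spanned by $\Phi^+(\lambda)$, and its use as an obstruction to normality, come from \cite{GR}. Lemma \ref{lem: tensor} is also a consequence of the PRV theorem and is close to \cite[Lemma 3.2]{Ka}. The pair of dual modules in its proof recalls the low triples of Chiriv\`i and Maffei \cite{CM}, and its last step is the reduction to a Levi subgroup used in \cite{BGMR}. Lemma \ref{lem: bound} adapts the usual proof of Gordan's lemma. Apart from the description of the closed orbits recalled above, we only rely on textbook facts on reductive groups and, for Theorem 2, on the smoothness of the fixed locus of a torus acting on a smooth variety \cite{Iv}.

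Section 1 passes from $X_\Pi$ to the slice. Section 2 compares $\cH$ with the little brothers. Normality is treated in Section 3 and smoothness in Section 4.

\section{Preliminaries.}

From now on $\Pi$ is simple and its greatest element $\lambda$ is almost faithful. This is no restriction in Theorem 2, since each of the conditions there implies it. We fix a Weyl-invariant inner product $(\cdot,\cdot)$ on $\XT \otimes \QQ$, and root vectors $e_\alpha, f_\alpha$ of weights $\alpha, -\alpha$ for $\alpha \in \Delta$.

Let $P = LU$ be the stabilizer of the highest weight line of $V(\lambda)$, let $P^- = LU^-$ be the opposite parabolic subgroup, and let $W_L$ be the Weyl group of $L$. For an $L$-dominant weight $\xi \in \XT$, let $V_L(\xi)$ be the corresponding simple $L$-module and $\Bbbk[L]_\xi$ the span of its matrix coefficients. The spaces $\Bbbk[L]_\xi$ are pairwise non-isomorphic simple $L \times L$-modules, and
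\begin{equation} \label{eq: product}
	\Bbbk[L] = \bigoplus_\xi \Bbbk[L]_\xi, \qquad\quad
	\Bbbk[L]_\xi \cdot \Bbbk[L]_\eta = \bigoplus_{V_L(\nu) \subset V_L(\xi) \otimes V_L(\eta)} \Bbbk[L]_\nu.
\end{equation}

For $\mu$ dominant, we view $V_L(\mu)$ as the $L$-submodule of $V(\mu)$ generated by a highest weight vector. Let $\fm \simeq \bigoplus_{\alpha \in I} V_L(-\alpha)$ be the $L$-submodule of $\mathrm{Lie}(G)$ generated by the $f_\alpha$ with $\alpha \in I$. Then
\begin{equation} \label{eq: generation}
	V(\mu) = \sum_{k \geq 0} \fm^k \, V_L(\mu),
\end{equation}
because the right-hand side contains the highest weight vector and is stable under all the $f_\alpha$, $\alpha \in \Delta$.

Let $E$ be the $L$-module $V_\Pi \otimes \Bbbk_{-\lambda}$, and let $Z$ be the closure of the image of $L$ in $\End(E) = \End(V_\Pi)$. Thus $\Bbbk[Z]$ is the subalgebra of $\Bbbk[L]$ generated by the matrix coefficients of $E$.

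\begin{prop}[see \cite{Ti}] \label{prop: slice}
\hfill
\begin{itemize}
	\item[i)] $X_\Pi$ is normal (resp. smooth) if and only if $Z$ is. It is a compactification of $G$ if and only if $L \to Z$ is birational.
	\item[ii)] The algebra $\Bbbk[Z]$ is generated by the spaces $\Bbbk[L]_\xi$ with $\xi \in (\Pi - \lambda) \cup (-I)$.
\end{itemize}
\end{prop}

\begin{proof}
i) The weight $\lambda$ has multiplicity one in $V_\Pi$. Choose $v \in V_\Pi$ and $v^* \in V_\Pi^*$ of weights $\lambda$ and $-\lambda$ with $v^*(v) = 1$. The point $[v \otimes v^*]$ lies in $X_\Pi$, as a limit along a regular dominant cocharacter, and its orbit is closed. This is the only closed orbit, so the translates of the open set $X^\circ = \{[x] \in X_\Pi : v^*(xv) \neq 0\}$ cover $X_\Pi$. Regard $X^\circ$ as a closed subset of $\End(V_\Pi)$ by requiring $v^*(xv) = 1$. We claim that
\[
	U^- \times Z \times U \longrightarrow X^\circ, \qquad (u^-, z, u) \longmapsto u^- z u
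\]
is an isomorphism. Its image is dense, since $U^-LU$ is dense in $G$. For $x = u^- z u$ we have $xv = u^- v$ and $v^* x = v^* u$. The orbit maps $U^- \to U^- v$ and $U \to v^* U$ are closed embeddings, as the groups are unipotent and the stabilizers trivial. By density, the equations $xv = u^-(x) v$ and $v^* x = v^* u(x)$ therefore define morphisms $u^-(x)$ and $u(x)$ on all of $X^\circ$, and $u^-(x)^{-1} x \, u(x)^{-1} \in Z$. This gives the inverse map.

The first assertion follows. For the second, the orbit map $G \to X_\Pi$ is an open embedding exactly when it is birational, and on $U^- L U$ it is the product of $L \to Z$ with the identity maps of $U^-$ and $U$.

ii) The module $E$ contains $V_L(\mu - \lambda)$ for $\mu \in \Pi$. It also contains $V_L(-\alpha)$ for $\alpha \in I$, with highest weight vector $f_\alpha v \neq 0$. Conversely, by \eqref{eq: generation} each simple summand of $E$ occurs in some $\fm^{\otimes k} \otimes V_L(\mu - \lambda)$ with $\mu \in \Pi$. Now apply \eqref{eq: product}.
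\end{proof}

\section{The semigroup $\Gamma$.}

Let $\cC \subset \XT \otimes \QQ$ be the convex cone generated by $-\Phi^+(\lambda)$, so that $\Gamma = \cC \cap \XT$, and let $\Gamma^+$ be the set of $L$-dominant elements of $\Gamma$. The cone $\cC$ is $W_L$-stable. It spans $\XT \otimes \QQ$, because the sum of the simple roots along any path starting in $I$ belongs to $\Phi^+(\lambda)$.

The \textit{level} is the $W_L$-invariant linear form which equals $-1$ on $I$ and $0$ on $J$. It is positive on $\cC \setminus \{0\}$, so only finitely many elements of $\Gamma$ lie below a given level. A non-zero element of $\Gamma$ is \textit{indecomposable} if it is not a sum of two non-zero elements of $\Gamma$. The indecomposable elements form the Hilbert basis of $\Gamma$, and $\cH$ is the set of those in $\Gamma^+$.

Convexity and $W_L$-stability have two consequences. First, for $\xi \in \Gamma^+$ all the weights of $V_L(\xi)$ lie in $\Gamma$, and they have the same level as $\xi$. Second, for $a, b \in \Gamma$ and $\alpha \in J$,
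\begin{equation} \label{eq: exchange}
	\pair{a}{\alpha} < 0 < \pair{b}{\alpha} \quad \Longrightarrow \quad a + \alpha \in \Gamma \ \text{ and } \ b - \alpha \in \Gamma,
\end{equation}
since these points lie on the segments $[a, s_\alpha a]$ and $[b, s_\alpha b]$.

\begin{lem} \label{lem: cone}
\hfill
\begin{itemize}
	\item[i)] If $\mu \in \XT$ is dominant and $\mu \leq_\QQ \lambda$, then $\mu - \lambda \in \Gamma^+$.
	\item[ii)] Every element of $\Gamma \cap \ZZ\Delta$ is a sum of roots of level one, and $\cC$ is generated by $-W_L I$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi \leq 0$ be $L$-dominant. For large $n$ the weight $n\lambda + \xi$ is dominant, hence it occurs in $V(n\lambda)$. Since $V_L(n\lambda)$ is a line, \eqref{eq: generation} shows that $\xi$ is a sum of weights of $\fm$. These are roots of level one, and they lie in the convex hull of $-W_L I \subset \cC$. For i), apply this to a positive multiple of $\mu - \lambda$. For ii), apply it to the $L$-dominant conjugates of the elements of $\Gamma \cap \ZZ\Delta$, which generate $\cC$.
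\end{proof}

The next two lemmas deal with the indecomposable elements outside and inside the root lattice.

\begin{lem} \label{lem: bound}
Let $h \in \Gamma \setminus \ZZ\Delta$ be indecomposable and let $\alpha \in I$. Then $\pair{h}{\alpha} \geq -r_\alpha$. If $\alpha \in I^\circ$, then $\pair{h}{\alpha} \geq -1$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $h = -\sum t_i \beta_i$ with linearly independent $\beta_i \in W_L I$ and $t_i > 0$. Each $t_i$ is less than $1$, for otherwise $h = (h + \beta_i) + (-\beta_i)$ would be a decomposition.

Each $\beta_i$ is a positive root which involves a single element of $I$, with coefficient one. Suppose that $\beta_i \neq \alpha$. If $\beta_i$ does not involve $\alpha$, then $\pair{\beta_i}{\alpha} \leq 0$. If it does, then by connectedness it also involves a neighbour of $\alpha$, necessarily in $J$. In this case $\alpha \notin I^\circ$ and $\pair{\beta_i}{\alpha} \leq 2 - 1 = 1$.

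At most one $\beta_i$ equals $\alpha$, and at most $r_\alpha$ of them lie in the irreducible component of $\Phi$ containing $\alpha$. So the integer $\sum t_i \pair{\beta_i}{\alpha}$ is less than $r_\alpha + 1$, and it is less than $2$ if $\alpha \in I^\circ$.
\end{proof}

\begin{lem} \label{lem: roots}
The $L$-dominant roots of level one which are not in $-I$ are exactly the differences $\mu - \lambda$ with $\mu \in \LBad$. Every such $\mu$ is dominant.
\end{lem}

\begin{proof}
Let $\lambda - \theta$ be an adjoint little brother, where $\theta = \alpha_p + \dots + \alpha_q$. Then $\theta = s_{\alpha_p} \cdots s_{\alpha_{q-1}} \alpha_q$ is a short root, it is not simple, and $-\theta$ has level one. Moreover $\pair{\theta}{\alpha_p} = 1$, and $\pair{\theta}{\alpha} \leq 0$ for all other simple roots $\alpha$. Hence $-\theta$ is $L$-dominant and $\lambda - \theta$ is dominant.

Conversely, let $-\beta \notin -I$ be an $L$-dominant root of level one, so that $\beta \in \alpha + \NN J$ for some $\alpha \in I$. Since $(\beta, \gamma) \leq 0$ for all $\gamma \in J$, we have $|\beta|^2 \leq (\beta, \alpha) < |\beta| \, |\alpha|$. Thus $\alpha$ is long and $\beta$ is short. The simple roots involved in $\beta$ form a connected set, which contains a short root and meets $I$ only in $\alpha$. So their component gives rise to an adjoint little brother $\lambda - \theta$, with $\alpha_p = \alpha$ and $\eta = \beta - \theta \in \NN J$. Now
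\[
	|\theta|^2 = |\beta|^2 - 2(\beta, \eta) + |\eta|^2 \geq |\beta|^2 + |\eta|^2.
\]
Both $\theta$ and $\beta$ are short, hence $\eta = 0$.
\end{proof}

\begin{prop} \label{prop: brothers}
If $\lambda$ satisfies $(*)$, then $\LBG = \lambda + \big(\cH \setminus (-I)\big)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem: cone} and \ref{lem: roots} we have $A(\lambda) - \lambda \subset \Gamma^+ \setminus \{0\}$.

Let $h \in \cH \setminus (-I)$. If $h \in \ZZ\Delta$, then $h$ is a root of level one by Lemma \ref{lem: cone}, so $\lambda + h \in \LBad$ by Lemma \ref{lem: roots}. If $h \notin \ZZ\Delta$, then $\lambda + h$ is dominant by $(*)$ and Lemma \ref{lem: bound}. In both cases $\lambda + h \in A(\lambda)$. This element is maximal, because $\lambda + h <^\lambda_\QQ \mu$ with $\mu \in A(\lambda)$ would give the decomposition $h = (\mu - \lambda) + (\lambda + h - \mu)$.

Conversely, let $\lambda + \xi \in \LBG$ and consider the finite set
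\[
	D = \{ a \in \Gamma \setminus \ZZ\Delta : \xi - a \in \Gamma \}.
\]
Suppose that $D$ is empty. Then $\xi \in \ZZ\Delta$, so $\lambda + \xi \in \LBad$. Hence $\xi$ has level one and $\xi \notin -I$. The terms of a decomposition of $\xi$ would lie in $\ZZ\Delta$ and so have positive integral levels, which is impossible. Thus $\xi \in \cH \setminus (-I)$.

Otherwise choose $a \in D$ maximal for $\leq_\QQ$. It is indecomposable, since one term of any decomposition would be a greater element of $D$. It is also $L$-dominant: if $\pair{a}{\alpha} < 0$ with $\alpha \in J$, then $\pair{\xi - a}{\alpha} > 0$, and $a + \alpha \in D$ by \eqref{eq: exchange}. So $a \in \cH \setminus (-I)$, and $\lambda + a \in A(\lambda)$ by the first part. As $\lambda + \xi \leq^\lambda_\QQ \lambda + a$, maximality gives $\xi = a$.
\end{proof}

\section{Normality.}

Put
\[
	R = \bigoplus_{\xi \in \Gamma^+} \Bbbk[L]_\xi.
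\]

\begin{prop}[see \cite{Ti}] \label{prop: R}
The space $R$ is a subalgebra of $\Bbbk[L]$, and $\Bbbk[L]$ is its localization at a single element. The variety $X_\Pi$ is a normal compactification of $G$ if and only if $\Bbbk[Z] = R$.
\end{prop}

\begin{proof}
Consider the functions $f \in \Bbbk[L]$ such that $f(g \gamma(t) g') \in \Bbbk[t]$ for all $g, g' \in L$ and all cocharacters $\gamma$ of $T$ which are non-negative on $\cC$. They form an $L \times L$-stable subalgebra. It contains $\Bbbk[L]_\xi$ exactly when all the weights of $V_L(\xi)$ lie in $\cC$, so it equals $R$. Since $\Bbbk[t]$ is integrally closed in $\Bbbk[t, t^{-1}]$, the algebra $R$ is integrally closed in $\Bbbk[L]$. The sum $\delta$ of the roots in $-\Phi^+(\lambda)$ is a character of $L$ lying in the interior of $\cC$. Hence $\xi + n\delta \in \cC$ for any $\xi$ and large $n$, and $R[\delta^{-1}] = \Bbbk[L]$. Therefore $R$ is a normal domain with fraction field $\Bbbk(L)$. If $\Bbbk[Z] = R$, we conclude by Proposition \ref{prop: slice} i).

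Conversely, assume that $\Bbbk[Z]$ is normal with fraction field $\Bbbk(L)$. It is contained in $R$, by Proposition \ref{prop: slice} ii) and Lemma \ref{lem: cone} i). Let $F \subset \Bbbk[Z]$ be the algebra of class functions on $L$ generated by the coefficients of the characteristic polynomial on $E$. As functions on $T$, the weights of $E$ are roots of this polynomial, hence integral over $F|_T$. They include $-W_L I$, so every element of $\Gamma$ has a positive multiple which is a sum of weights of $E$, and is integral over $F|_T$ too. A class function is determined by its restriction to $T$. It follows that for $\xi \in \Gamma^+$ the character of $V_L(\xi)$ is integral over $F$, and therefore lies in $\Bbbk[Z]$. Since $\Bbbk[Z]$ is $L \times L$-stable, it contains $\Bbbk[L]_\xi$.
\end{proof}

To find generators of $R$, we turn sums in $\Gamma$ into tensor products.

\begin{lem} \label{lem: tensor}
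Let $\xi \in \Gamma^+$ be a sum of two non-zero elements of $\Gamma$. Then $V_L(\xi) \subset V_L(a^+) \otimes V_L(b^+)$ for some $a^+, b^+ \in \Gamma^+$ of smaller level than $\xi$.
\end{lem}

\begin{proof}
Among the finitely many pairs $(a,b)$ of non-zero elements of $\Gamma$ with $a + b = \xi$, call \textit{minimal} those for which $|a|^2 + |b|^2$ is least. Let $K = \{\alpha \in J : \pair{\xi}{\alpha} = 0\}$ and let $H \subset L$ be the Levi subgroup with simple roots $K$. Then $\xi$ is a character of $H$, and the Weyl group $W_H$ permutes the minimal pairs.

We claim that both members of a minimal pair $(a,b)$ are non-negative on $\alpha^\vee$ for every $\alpha \in J \setminus K$. Suppose for instance that $\pair{a}{\alpha} \leq -1$. As $\pair{\xi}{\alpha} \geq 1$, we get $\pair{b}{\alpha} \geq 2$. By \eqref{eq: exchange} the weights $a + \alpha$ and $b - \alpha$ lie in $\Gamma$, and they are non-zero because they have the same levels as $a$ and $b$. But
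\[
	|a + \alpha|^2 + |b - \alpha|^2 - |a|^2 - |b|^2 = |\alpha|^2 \big( 2 + \pair{a}{\alpha} - \pair{b}{\alpha} \big) < 0,
\]
which contradicts minimality.

Fix a minimal pair $(a,b)$, and let $a^+ \in W_H a$ and $b^+ \in W_H b$ be $H$-dominant. Each of them is a member of some minimal pair. So they are $L$-dominant by the claim, and their levels are smaller than that of $\xi$. The simple $H$-modules $V_H(b^+)$ and $V_H(a^+)^* \otimes \Bbbk_\xi$ share the extremal weight $b = \xi - a$, hence they are isomorphic. Consequently
\[
	V_H(a^+) \otimes V_H(b^+) \subset V_L(a^+) \otimes V_L(b^+)
\]
contains an $H$-eigenvector of weight $\xi$. This vector is killed by $e_\alpha$ for $\alpha \in K$. It is also killed by $e_\alpha$ for $\alpha \in J \setminus K$, since such an $e_\alpha$ kills both $V_H(a^+)$ and $V_H(b^+)$. So it is a highest weight vector for $L$.
\end{proof}

\begin{prop} \label{prop: generators}
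Let $S \subset \Gamma^+$. The spaces $\Bbbk[L]_\xi$ with $\xi \in S$ generate the algebra $R$ if and only if $\cH \subset S$.
\end{prop}

\begin{proof}
If $\cH \subset S$, they generate $R$ by Lemma \ref{lem: tensor}, formula \eqref{eq: product} and induction on the level. Conversely, assume that they generate $R$ and let $h \in \cH$. By \eqref{eq: product} we have $V_L(h) \subset V_L(\xi_1) \otimes \dots \otimes V_L(\xi_n)$ with $\xi_i \in S \setminus \{0\}$. Then $h$ is a sum of $n$ weights, one from each factor, and all of them are non-zero elements of $\Gamma$. Hence $n = 1$ and $h = \xi_1 \in S$.
\end{proof}

\begin{teo} \label{teo: normality}
The variety $X_\Pi$ is a normal compactification of $G$ if and only if $\cH \subset (\Pi - \lambda) \cup (-I)$. If $\lambda$ satisfies $(*)$, this is equivalent to $\LBG \subset \Pi$.
\end{teo}

\begin{proof}
The first assertion follows from Propositions \ref{prop: slice} ii), \ref{prop: R} and \ref{prop: generators}. The second is Proposition \ref{prop: brothers}.
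\end{proof}

\begin{oss}
If $G$ is adjoint, then $\Gamma \subset \ZZ\Delta$, and Lemmas \ref{lem: cone} and \ref{lem: roots} give $\cH \setminus (-I) = \LBad - \lambda$ whether or not $(*)$ holds. So Theorem \ref{teo: normality} also reproves the normality criterion of \cite{BGMR}.
\end{oss}

\section{Smoothness.}

\begin{lem} \label{lem: free}
If $X_\Pi$ is a smooth compactification of $G$, then $\Gamma$ is generated by a basis of $\XT$.
\end{lem}

\begin{proof}
By Propositions \ref{prop: slice} and \ref{prop: R}, the variety $Z = \operatorname{Spec} R$ is smooth and contains $L$ as an open subset. The fixed locus of $T$, acting on $Z$ by conjugation, is smooth and meets $L$ in $T$. The closure $\overline{T}$ is therefore one of its irreducible components, and is smooth. Its coordinate ring is $R|_T$, which is the semigroup algebra of $\Gamma$. At the point where all non-zero elements of $\Gamma$ vanish, the cotangent space of $\overline{T}$ has a basis indexed by the indecomposable elements. Hence there are exactly $\dim T$ of these. They generate $\Gamma$, and $\Gamma$ generates the group $\XT$.
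\end{proof}

The basis in the lemma consists of the primitive vectors on the extremal rays of $\cC$. So each of its elements has the form $\beta/m$, with $\beta$ a root and $m$ a positive integer.

\begin{teo} \label{teo: product}
Suppose that $X_\Pi$ is a smooth compactification of $G$. Then $G$ is the direct product of its simple factors $G_i$, each of which is adjoint or isomorphic to some $\mathrm{Sp}(2r)$ with $r \geq 1$. Moreover $X_\Pi \simeq \prod_i X_{\Pi_i}$, and $X_{\Pi_i}$ is a smooth compactification of $G_i$.
\end{teo}

\begin{proof}
Let $\Delta_i$ be the components of $\Delta$. Each vector $\beta/m$ of the basis lies in one of the spaces $\QQ\Delta_i$. Hence $\XT = \bigoplus_i (\XT \cap \QQ\Delta_i)$, which means that $G = \prod_i G_i$.

If $G_i$ is not adjoint, then $m > 1$ for one of the basis vectors $\beta/m \in \QQ\Delta_i$. Conjugating by the Weyl group, we find a simple root $\alpha \in \Delta_i$ which is divisible by $m$ in $\XT$. All the Cartan integers $\pair{\alpha}{\gamma}$ are then divisible by $m$, so $m = 2$ and they are all even. Thus $\alpha$ is either isolated in the diagram, or the long end of a double edge with no other neighbour. So $G_i$ has type $\mathsf{C}_r$ with $r \geq 1$ and, not being adjoint, it is $\mathrm{Sp}(2r)$.

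The set $\Pi' = \prod_i \Pi_i$ contains $\Pi$ and is simple with greatest element $\lambda$. The Segre embedding identifies $\prod_i X_{\Pi_i}$ with $X_{\Pi'}$. The linear projection from $X_{\Pi'}$ to $X_\Pi$ is equivariant and is defined along the unique closed orbit. Hence it is defined everywhere, and so it is finite. It is birational because $G \to X_\Pi$ is, and it is an isomorphism because $X_\Pi$ is normal. Thus $\prod_i X_{\Pi_i}$ is a smooth compactification of $\prod_i G_i$, and the same holds for each factor.
\end{proof}

\begin{teo} \label{teo: Sp}
Let $G = \mathrm{Sp}(2r)$. Then $X_\Pi$ is a smooth compactification of $G$ if and only if $I = \{\alpha_k, \ldots, \alpha_r\}$ for some $k \leq r$ and $\lambda + \omega_{r-1} - \omega_r \in \Pi$.
\end{teo}

\begin{proof}
Write $\XT = \bigoplus_{i=1}^r \ZZ\varepsilon_i$, with $\alpha_i = \varepsilon_i - \varepsilon_{i+1}$ for $i < r$ and $\alpha_r = 2\varepsilon_r$, and put $\varepsilon_{r+1} = 0$. Each element of $-I$ spans an extremal ray of $-\QQ^+\Delta$, hence of $\cC$. By Lemma \ref{lem: cone}, the extremal rays of $\cC$ thus correspond bijectively to the roots in $-W_L I$.

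Suppose that $X_\Pi$ is a smooth compactification of $G$. The basis of Lemma \ref{lem: free} is not contained in $\ZZ\Delta$, while short roots are primitive in $\XT$. So $W_L I$ contains a long root, that is, $\alpha_r \in I$. Then $L = \mathrm{GL}(n_1) \times \dots \times \mathrm{GL}(n_s)$, and counting the extremal rays gives
\[
	n_1 + \dots + n_s = r = |W_L I| = n_1 n_2 + \dots + n_{s-1} n_s + n_s.
\]
This forces $n_2 = \dots = n_s = 1$, so $I = \{\alpha_k, \ldots, \alpha_r\}$ with $k = n_1$.

Now let $I$ be any set of this form, so that $L = \mathrm{GL}(k) \times (\Bbbk^*)^{r-k}$. The extremal rays of $\cC$ are spanned by
\[
	\varepsilon_{k+1} - \varepsilon_i \quad (1 \leq i \leq k), \qquad\quad \varepsilon_{j+1} - \varepsilon_j \quad (k < j \leq r).
\]
These vectors form a basis of $\XT$, so they are the Hilbert basis of $\Gamma$. Selecting the $L$-dominant ones, we get
\[
	\cH = \{-\alpha_k, \ldots, -\alpha_{r-1}, -\varepsilon_r\}, \qquad \text{where } -\varepsilon_r = \omega_{r-1} - \omega_r.
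\]
By Theorem \ref{teo: normality}, $X_\Pi$ is a normal compactification of $G$ exactly when $\lambda + \omega_{r-1} - \omega_r \in \Pi$. In that case $\Bbbk[Z] = R$ is generated by the matrix coefficients of the modules $V_L(h)$ with $h \in \cH$. One of these modules has dimension $k$ and the other $r-k$ have dimension one. So $\Bbbk[Z]$ is generated by $k^2 + r - k = \dim Z$ elements. Hence $Z$ is an affine space and $X_\Pi$ is smooth.
\end{proof}

\end{document}
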